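\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\infl}{infl}
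\DeclareMathOperator*{\colim}{colim}
\newcommand{\bS}{\mathbb S}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathscr K}
\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cT}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title{Finite spectra, completion and tame covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Completing the equivariant stable homotopy category of a finite group $G$ along its free locus at a prime $p$ creates new dualizable objects. For $G=C_p\times C_p$ we show that they are governed by the curve $\PP^1_{\Fp}\smallsetminus\PP^1(\Fp)$. The separable commutative algebras in the open stratum of the completion are the tame covers of this curve, and the localized Borel cohomologies of its objects are exactly the regular singular stratified bundles. For general $G$, we deduce that the completion is generated by induced spheres if and only if the Sylow $p$-subgroups of $G$ are cyclic.
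\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. We write $\bS$ for the $p$-complete sphere spectrum and
\[
\cK(G):=\Fun(BG,\Perf(\bS))
\]
for the category of finite $p$-complete spectra with a homotopy coherent action of~$G$.

This category is a completion in the sense of tensor-triangular geometry. A rigidly-compactly generated tt-category $\cT$ and a Thomason subset $Y$ of its spectrum give rise to a category $\cT^\wedge_Y$ of complete objects. Its dualizable objects $(\cT^\wedge_Y)^d$ serve as the small objects of the completion \cite{BS24,NPR24}. For $\cT=\SH(G)$ and $Y$ the support of $G_+/p$, they form the category $\cK(G)$.

When $\cT$ is the derived category of a noetherian ring, Balmer and Sanders \cite{BS24} identify $(\cT^\wedge_Y)^d$ with the perfect complexes over the completed ring. This extends a theorem of Benson--Iyengar--Krause--Pevtsova \cite{BIKP23}. In particular, $(\cT^\wedge_Y)^d$ is generated by the image of $\cT^c$, and \cite[Remark~5.4]{BS24} asks what happens in general. Extra objects do occur. The $K(1)$-local category has spheres indexed by $p$-adic numbers \cite[\S15]{HS99}, and so does $\cK(G)$; see Example~\ref{Exa:spheres}. One could hope that such interpolations of old objects account for the whole difference. We show that they do not, and we identify the geometry behind the remaining objects in the first case where they appear.

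Let $E=C_p\times C_p$. The \emph{open stratum} $\cC(E)$ is the idempotent-completed quotient of $\cK(E)$ by the objects induced from proper subgroups. Before completion, the corresponding quotient is just the category of finite spectra. Consider the curve
\[
\Omega:=\PP^1_{\Fp}\smallsetminus\PP^1(\Fp),
\]
whose $p+1$ missing points we call \emph{cusps}. Recall that a \emph{tt-ring} is a separable commutative algebra in a tt-category. These are the \'etale maps of tt-geometry \cite{Bal16}.

\begin{Thm}[Theorem~\ref{Thm:galois}]\label{Thm:galois-intro}
The category of tt-rings in $\cC(C_p\times C_p)$ is anti-equivalent to the category of finite \'etale covers of $\Omega$ that are tamely ramified at the cusps.
\end{Thm}

So the Galois group of the open stratum is the arithmetic tame fundamental group of a hyperbolic curve. For the Klein four-group, that curve is $\PP^1_{\mathbb F_2}\smallsetminus\{0,1,\infty\}$. By Tamagawa's theorem \cite{Tam97}, this group determines the curve. By contrast, the subcategory generated by the image of $\SH(E)^c$ only sees the covers obtained by extending the field~$\Fp$.

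The link between the two sides is cohomology. Invert in $H^*(E;\Fp)$ the product $e$ of the Euler classes of the nontrivial characters. Up to nilpotents, the resulting ring is the coordinate ring of the cone over~$\Omega$. We shall see that Steenrod operations give rise to an action of all differential operators, divided powers included, on
\[
M(X):=H^*(E;\,X\otimes H\Fp)[e^{-1}].
\]
In other words, $M(X)$ is a graded \emph{stratified bundle}, the analogue in characteristic $p$ of a flat connection. We determine which bundles arise.

\begin{Thm}[Proposition~\ref{Prop:regular} and Theorem~\ref{Thm:realization}]\label{Thm:RH-intro}
Let $E=C_p\times C_p$. The functor $M$ is conservative on $\cC(E)$ and takes values in graded stratified bundles with regular singularities at the cusps. Conversely, every such bundle is isomorphic to $M(X)$ for some action of $E$ on a finite sum $X=\bS\oplus\cdots\oplus\bS$.
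\end{Thm}

This settles, for every finite group, whether spheres suffice to generate the completion. Let $\rk(X)$ be the total dimension of $H_*(X;\Fp)$.

\begin{Thm}[Theorem~\ref{Thm:dichotomy}]\label{Thm:dichotomy-intro}
For a finite group $G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The Sylow $p$-subgroups of $G$ are cyclic.
\item The objects induced from invertible objects of $\cK(Q)$, for $Q\le G$, generate $\cK(G)$ as a thick subcategory.
\item For some $n$, the objects induced from objects of rank at most $n$ generate $\cK(G)$ as a thick subcategory.
\end{enumerate}
\end{Thm}

Let us situate these results. Maillard and \v S\v tov\'\i\v cek \cite{MS25} study dualizable complete objects under noetherian hypotheses, which $\SH(G)$ does not satisfy. The completion of $\SH(G)$ along its free locus is discussed in \cite[\S8]{BS25}, and stable module categories over the sphere are used by Krause \cite{Kra20} to study Picard groups. Mathew \cite{Mat16} computes Galois groups of stable module categories over fields. Naumann--Pol--Ramzi \cite{NPR26} show that the Galois theory of $\SH(G)$ itself is that of the Burnside ring. Theorem~\ref{Thm:galois-intro} shows how much changes once one completes and then localizes.

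Several of our tools have precedents. Theorem~\ref{Thm:split}, which produces the stratification, is a geometric form of the calculations behind the Singer construction and the Segal conjecture \cite{Sin81,AGM85}. Steenrod operations are viewed as differential operators in \cite{Woo97}. The theory of stratified bundles and their singularities is due to Gieseker \cite{Gie75}, and its relation to tameness is developed by Kindler \cite{Kin15}. To prove Theorem~\ref{Thm:RH-intro}, we approximate the sphere by finite ring spectra, build approximate solutions from Frobenius pullbacks, and conclude by boundedness over a finite field. The last idea is familiar from the study of stratified bundles, for instance in \cite{EM10}.

We do not treat elementary abelian groups of rank three or more. Remark~\ref{Rem:final} says what we expect there.

Section~\ref{sec:completion} sets up the completion and its finite approximations. Section~\ref{sec:steenrod} turns Steenrod operations into differential operators. Section~\ref{sec:rank-one} treats the group $C_p$, which controls the behaviour at the cusps. The construction of the new objects is carried out in Section~\ref{sec:rank-two}. We prove Theorems~\ref{Thm:galois-intro} and~\ref{Thm:dichotomy-intro} in Section~\ref{sec:main}.

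\section{Completion along the free locus}\label{sec:completion}

We work with stable $\infty$-categories and write $\hom$ for mapping spectra. For an object $K$ of a rigid symmetric monoidal category $\mathscr A$, we write $\langle K\rangle$ for the thick tensor ideal it generates and $\mathscr A/K$ for the \emph{idempotent completion} of the Verdier quotient. We put $H:=H\Fp$. The letter $q$ always denotes a power of~$p$.

\begin{Rec}
The objects of $\SH(G)$ that are complete along the support of $G_+/p$ are the $p$-complete Borel $G$-spectra; see \cite[Proposition~6.17]{MNN17}. Such an object is dualizable exactly when its underlying $p$-complete spectrum is, that is, when the latter is a perfect $\bS$-module. This identifies the dualizable complete objects with $\cK(G)$.
\end{Rec}

\begin{Not}
For a commutative $\bS$-algebra $B$, we set
\[
\cK_B(G)=\Fun(BG,\Perf(B)),\qquad \st_B(G)=\cK_B(G)/G_+ ,
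\]
and we let $\cC_B(G)$ be the quotient of $\cK_B(G)$ by the sum of the $G/Q_+$ over the proper subgroups $Q$. We omit $B$ when $B=\bS$. Mapping spectra in $\st_B(G)$ are the Tate constructions $(X^\vee\otimes_BX')^{tG}$; see \cite[\S I.3]{NS18} or \cite{Kra20}.
\end{Not}

\begin{Rec}\label{Rec:tower}
Let $I$ be the fiber of $\bS\to H$. The partial totalization $\Tot_m(H^{\otimes\bullet+1})$ is the cofiber of $I^{\otimes(m+1)}\to\bS$. Put
\[
B_m:=\tau_{\le m}\Tot_m(H^{\otimes\bullet+1}).
\]
This is a connective commutative ring spectrum whose total homotopy is finite. We have $\pi_0B_m=\Z/p^{m+1}$ and $B_0=H$. By convergence of the Adams spectral sequence, $\lim_mB_m=\bS$.

Refining the Postnikov tower \cite[\S7.4.1]{Lur17}, the map $B_m\to H$ is a finite composite of square-zero extensions $B\to B'$ of the form
\begin{equation}\label{eq:small}
B\simeq B'\times_{H\oplus\Sigma^{j+1}H}H .
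\end{equation}
For two objects of $\cK_B(G)$, base change along \eqref{eq:small} gives a cartesian square of mapping spectra. This property passes to limits, filtered colimits and retracts of mapping spectra. It therefore holds in all the categories derived from $\cK_B(G)$ below.
\end{Rec}

\begin{Lem}\label{Lem:tower}
\begin{enumerate}[\rm(a)]
\item Every Steenrod operation $H\to\Sigma^iH$ underlies a $B_m$-linear map for some $m$.
\item Let $\Lambda_m$ be the endomorphism ring spectrum of the unit in $\cK_{B_m}(G)$ or in $\cC_{B_m}(G)$. The map $\pi_*\Lambda_m\to\pi_*\Lambda_0$ has nilpotent kernel. For large $q$, its image contains all $q$-th powers.
\end{enumerate}
\end{Lem}

\begin{proof}
The maps $I^{\otimes(m+1)}\to I^{\otimes m}$ vanish in homology, so $H_*\bS\to\{H_*B_m\}_m$ is a pro-isomorphism in each degree. By the bar spectral sequence, so is $\pi_*(H\otimes H)\to\{\pi_*(H\otimes_{B_m}H)\}_m$. Dualizing gives~(a).

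For (b), each step \eqref{eq:small} induces a square-zero extension of ring spectra. Its boundary map on homotopy is a derivation with values in an $\Fp$-vector space, so it kills $p$-th powers.
\end{proof}

\begin{Exa}\label{Exa:spheres}
Let $G$ be a $p$-group. Then
\[
[BG,BGL_1(\bS)]=\lim_m\,[BG,BGL_1(B_m)]
\]
is an abelian pro-$p$-group. For a real representation $V$, write $\bar V=V-\dim V$. For each $\lambda\in\Zp$ we obtain an invertible object $S^{\lambda\bar V}\in\cK(G)$. Given $m$, it becomes isomorphic to $S^{n\bar V}$ over $B_m$ for all integers $n$ close enough to~$\lambda$.
\end{Exa}

The stable module category over the sphere can be recovered from the tower $\{B_m\}$. To see this, we need good representatives of its objects.

\begin{Lem}\label{Lem:reduced}
Let $G$ be a $p$-group and $B=B_m$. Call $X\in\cK_B(G)$ \emph{reduced} if its underlying module is a finite sum of copies of $B$ and the $\Fp G$-module $\pi_0(X\otimes_BH)$ has no free summand. Every object of $\st_B(G)$ is isomorphic to a reduced one. Every isomorphism in $\st_B(G)$ between reduced objects lifts to an isomorphism in $\cK_B(G)$.
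\end{Lem}

\begin{proof}
Call $X$ \emph{flat} if its underlying module is a finite sum of copies of $B$. For flat $X$ and $X'$, the spectrum $(X^\vee\otimes_BX')_{hG}$ is connective. Hence every stable map $X\to X'$ lifts to $\cK_B(G)$.

Any $Z\in\cK_B(G)$ has a cell structure over $B[G]$ with finitely many cells in each degree. For $k\gg0$, the quotient $Z'$ of $Z$ by its $(k-1)$-skeleton has $Z'\otimes_BH$ concentrated in degree~$k$. So $Z'$ is the $k$-fold suspension of a flat object. The suspension of a flat object $X$ is stably isomorphic to the cofiber of $X\to X\otimes G_+^\vee$, which is flat. Thus $Z$ is stably isomorphic to a flat object. The ring $\pi_0\hom(X,X)$ is finite, so stable idempotents of a flat $X$ lift. Therefore every object of $\st_B(G)$ has a flat representative $X$.

An injection $\Fp G\to\pi_0(X\otimes_BH)$ lifts to a map $B[G]\to X$ with flat cofiber. Passing to such cofibers, we reach a reduced object.

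Finally, lift a stable isomorphism between reduced objects to a map $f$. A stable isomorphism between $\Fp G$-modules without free summands is an isomorphism. So $f\otimes_BH$ is an isomorphism, and hence so is~$f$.
\end{proof}

\begin{Prop}\label{Prop:algebraization}
For a $p$-group $G$, the functor $\st(G)\to\lim_m\st_{B_m}(G)$ is an equivalence. Every object of $\st(G)$ is represented by an action on a finite sum of copies of~$\bS$.
\end{Prop}

\begin{proof}
For $Z\in\cK(G)$, the tower $\{Z\otimes B_m\}$ is uniformly bounded below and has limit~$Z$. Homotopy orbits and homotopy fixed points both commute with such limits. So the functor is fully faithful.

Represent the components of an object of the limit by reduced objects $X_m$. By Lemma~\ref{Lem:reduced}, the structure isomorphisms lift to isomorphisms $X_{m+1}\otimes_{B_{m+1}}B_m\simeq X_m$. Since $BGL_n(\bS)=\lim_mBGL_n(B_m)$, the limit of the $X_m$ is a preimage of the required form.
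\end{proof}

We also need the fracture square of \cite{NPR24}, in the following form.

\begin{Lem}\label{Lem:excision}
Let $F\colon\mathscr A\to\mathscr B$ be an exact symmetric monoidal functor between rigid idempotent-complete categories, and let $K\in\mathscr A$. Suppose that $\hom(\one,T)\to\hom(\one,FT)$ is an equivalence for all $T\in\langle K\rangle$, and that $F\langle K\rangle$ generates $\langle FK\rangle$ as a thick subcategory. Then
\[
\mathscr A\simeq\mathscr A/K\times_{\mathscr B/FK}\mathscr B .
\]
\end{Lem}

\begin{proof}
By rigidity, $F$ is fully faithful on maps into or out of $\langle K\rangle$. In particular $\langle K\rangle\simeq\langle FK\rangle$. The fiber of $\hom_{\mathscr A}(X,X')\to\hom_{\mathscr A/K}(X,X')$ is the colimit of $\hom(X,T)$ over the maps $T\to X'$ with $T\in\langle K\rangle$. It is unchanged by $F$, which proves full faithfulness.

Take an object $(N,Z,\phi)$ of the fiber product. After adding its suspension to it, we may assume that $N$ comes from some $X\in\mathscr A$. Then $\phi$ is a fraction $FX\leftarrow Z'\to Z$ of maps with cones in $\langle FK\rangle$. These cones and their attaching maps lift to $\mathscr A$, so we can modify $X$ twice to obtain a preimage. As $\mathscr A$ is idempotent-complete, this suffices.
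\end{proof}

\section{Steenrod operations and differential operators}\label{sec:steenrod}

In this section, $E$ is an elementary abelian $p$-group of rank $r\ge1$, and $A$ is the mod $p$ Steenrod algebra.

\begin{Not}
Put $d=1$ if $p=2$, and $d=2$ otherwise. Then $H^*(E)=\Fp[t_1,\dots,t_r]\otimes\Lambda$ with $|t_i|=d$. Here $\Lambda=\Fp$ if $p=2$. Otherwise $\Lambda$ is exterior on classes $u_i$ whose Bocksteins are the~$t_i$.

Each nonzero linear form $\ell$ in the $t_i$ is the Euler class of a real representation $L_\ell$ of dimension~$d$. Choose one form on each line. Let $e$ be their product and $V$ the sum of the corresponding representations. The cone of $a\colon\one\to S^V$ generates the same ideal as the proper orbits. Hence mapping spectra in $\cC_B(E)$ are given by
\[
\colim_k\,(X^\vee\otimes_B X'\otimes S^{kV})^{hE}.
\]
We set $\cO:=H^*(E)[e^{-1}]$ and
\[
M(X):=\pi_{-*}(X\otimes H)^{hE}[e^{-1}].
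\]
This is a homological functor on $\cC(E)$. Its values are finitely generated over $\cO$, and they are modules over the smash product $\cO\rtimes A$.
\end{Not}

\begin{Rec}\label{Rec:stratified}
Let $\cO^{(q)}=\Fp[t_1^q,\dots,t_r^q][e^{-q}]$. The ring $\cO$ is finite free over $\cO^{(q)}$, so $\cD^{(q)}:=\End_{\cO^{(q)}}(\cO)$ is a graded matrix algebra. The union $\cD:=\bigcup_q\cD^{(q)}$ is the ring of differential operators on~$\cO$. A \emph{graded stratified bundle} is a graded $\cD$-module $M$ that is finitely generated over~$\cO$.

For any $\cD$-module $M$, let $M^{(q)}$ consist of the elements killed by all operators in $\cD^{(q)}$ that kill $1\in\cO$. By Morita theory,
\[
M=\cO\otimes_{\cO^{(q)}}M^{(q)}\qquad\text{and}\qquad M^{(1)}=\cO^{(1)}\otimes_{\cO^{(q)}}M^{(q)}.
\]
In particular, the exterior generators play no role, and we recover the usual definition \cite{Gie75}. If $M$ is finitely generated, then the Fitting ideals of $M^{(1)}$ are generated by $q$-th powers for every $q$. So they are zero or the unit ideal, and $M$ is projective. It follows that graded stratified bundles have finite length.
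\end{Rec}

\begin{Thm}\label{Thm:split}
Let $A'$ be a second copy of $A$. There is an isomorphism of graded algebras
\[
\cO\rtimes A\cong\cD\otimes A'
\]
that is the identity on $\cO$ and is compatible with tensor products of modules over~$\cO$. It has the following properties.
\begin{enumerate}[\rm(a)]
\item On the module $\cO$, the algebra $\cD$ acts tautologically and $A'$ acts trivially.
\item For a finite $A$-module $N$, the $\cD$-module underlying $\cO\otimes N$ is a direct sum of shifts of $\cO$.
\end{enumerate}
\end{Thm}

\begin{proof}
We treat odd $p$. For $p=2$, omit the coordinate $u$ throughout.

Let $R$ be a graded-commutative $\Fp$-algebra. By a \emph{substitution} over $R$ we mean a map
\[
(t,u)\longmapsto\Big(t+\sum_{i\ge1}\xi_it^{p^i},\ u+\sum_{i\ge0}\tau_it^{p^i}\Big)
\]
given by finite sums with coefficients in $R$, homogeneous for $|t|=2$ and $|u|=1$. Substitutions with nilpotent coefficients form a group $\cG(R)$. By Milnor \cite{Mil58}, $\cG$ is the formal group whose algebra of distributions is~$A$.

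Let $U(R)$ be the set of graded homomorphisms $\cO\to R$. A point $x\in U(R)$ is a family of pairs $x_j=(t_j,u_j)$ such that $\ell(x)$ is a unit for all $\ell\ne0$. The Steenrod action on $\cO$ corresponds to the action $gx=(g(x_j))_j$ of $\cG$ on~$U$. Thus $\cO\rtimes A$ is the algebra of distributions of the action groupoid $\cG\times U$. Similarly, $\cD$ is the algebra of distributions of the groupoid $U^{\mathrm{inf}}$ of pairs $(x,x')$ that agree modulo nilpotents. Indeed, these are the pairs that agree on some $\cO^{(q)}$. So it suffices to construct an isomorphism of groupoids $\cG\times U\cong U^{\mathrm{inf}}\times\cG$ over~$U$.

For $x\in U(R)$, put
\[
\phi_x(t)=t\prod_{\ell\ne0}\big(1-t/\ell(x)\big).
\]
This is an additive polynomial of degree $p^r$ whose leading coefficient is a unit. The Moore matrix $(t_j^{p^i})_{0\le i<r}$ is invertible. Hence there is a unique additive polynomial $h_x$ of degree less than $p^r$ with $h_x(t_j)=u_j$ for all~$j$. The substitution
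\[
\rho_x(t,u)=(\phi_x(t),\,u-h_x(t))
\]
kills all the $x_j$. Every substitution $f$ that kills the $x_j$ equals $\bar f\circ\rho_x$ for a unique substitution $\bar f$. This follows from right division of additive polynomials by $\phi_x$; the remainders vanish because the Moore matrix is invertible.

For $g\in\cG(R)$, we can therefore define $\bar g$ by
\begin{equation}\label{eq:gbar}
\rho_{gx}\circ g=\bar g\circ\rho_x .
\end{equation}
Reducing modulo nilpotents shows that $\bar g\in\cG(R)$. By uniqueness, the map $(g,x)\mapsto(x,gx,\bar g)$ respects composition.

To see that this map is bijective, fix $(x,x',\bar g)$ and write $g=\mathrm{id}+(\alpha,\beta)$. The equation $\rho_{x'}\circ g=\bar g\circ\rho_x$ reads
\[
(\phi_{x'}\circ\alpha,\ \beta-h_{x'}\circ\alpha)=\bar g\circ\rho_x-\rho_{x'} .
\]
The right side is a pair of additive polynomials in $t$ with nilpotent coefficients, and the first has no linear term. Composition with $\phi_{x'}$ is bijective on polynomials of this first kind, since it is the identity plus a locally nilpotent operator. So there is a unique solution $g\in\cG(R)$. The difference $g(x_j)-x'_j$ has nilpotent coordinates and is killed by $\rho_{x'}$, so it is zero. Thus $gx=x'$.

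This gives the isomorphism, and (a) is immediate. For (b), a finite $A$-module is a comodule over the dual Steenrod algebra. So every substitution acts invertibly on $R\otimes N$. By \eqref{eq:gbar}, the action of $\rho_x$ identifies the representation $\cO\otimes N$, in which $(g,x)$ acts through $g$, with the one in which it acts through $\bar g$. On the latter, $U^{\mathrm{inf}}$ acts trivially.
\end{proof}

\begin{Cor}
For every $X\in\cC(E)$, the module $M(X)$ is naturally a graded stratified bundle, and $M(X)\otimes_{\cO}M(X')\cong M(X\otimes X')$. Moreover, the rank of $M(X)$ over $\cO$ is at most $\rk(X)$ for $X\in\cK(E)$.
\end{Cor}

\begin{proof}
The first claim follows from Theorem~\ref{Thm:split}, and so $M(X)$ is projective. Since $E$ is a $p$-group, $X\otimes H$ is built from $\rk(X)$ shifts of $H$. This gives the bound on the rank. It also gives a K\"unneth spectral sequence, which collapses by projectivity.
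\end{proof}

\begin{Exa}\label{Exa:exponents}
Let $\lambda\in\Zp^r$. We say that an element $g$ of a $\cD$-module $M$ has \emph{exponent} $\lambda$ if $t^{-n}g\in M^{(q)}$ whenever $n\in\Z^r$ is congruent to $\lambda$ modulo~$q$. Such an element behaves like the monomial $t^\lambda$.

Write $L_i=L_{t_i}$. The Thom class of $S^{\lambda_1\bar L_1+\dots+\lambda_r\bar L_r}$ has exponent $-\lambda$. For integers $\lambda_i$, this holds because the map $\one\to S^{L_i}$ sends $1$ to $t_i$ times the Thom class. For a given $q$, the condition involves only finitely many Steenrod operations. So the general case follows from Lemma~\ref{Lem:tower}(a) and Example~\ref{Exa:spheres}.
\end{Exa}

\section{Dualizable objects in rank one}\label{sec:rank-one}

In this section $E=C$ has order $p$, so that $\cC(C)=\st(C)$. We write $t=t_1$ and $L=L_1$. Each $\cO^{(q)}$ is now a graded field.

\begin{Not}
Let $M$ be a graded stratified bundle, and let $M_\lambda$ be the space of elements of exponent $\lambda\in\Zp$. The decompositions $M^{(1)}=\bigoplus_{n\bmod q}t^nM^{(q)}$ refine one another, and $M$ is finite-dimensional in each degree. Hence $M^{(1)}=\bigoplus_{\lambda\in\Zp}M_\lambda$. Multiplication by $t$ identifies $M_\lambda$ with $M_{\lambda+1}$, so
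\begin{equation}\label{eq:eigen}
M\cong\bigoplus_{\lambda\in\Zp/\Z}\cO\otimes M_\lambda ,
\end{equation}
where $\lambda$ runs over a set of representatives. In particular, each $M_\lambda$ is finite-dimensional.
\end{Not}

\begin{Lem}\label{Lem:Tor}
There is $\lambda_0\in\Zp$ such that, up to a fixed shift of internal degree,
\[
\Tor^A_*(\Fp,M)\cong\Tor^{A'}_*(\Fp,M_{\lambda_0})
\]
for every $\cO\rtimes A$-module $M$ that is finitely generated over~$\cO$.
\end{Lem}

\begin{proof}
Let $\omega=\Fp\otimes_A(\cO\rtimes A)$. The smash product is free over $A$, so
\[
\Tor^A_*(\Fp,M)=\Tor_*^{\cD\otimes A'}(\omega,M).
\]
The right module $\omega$ is free of rank one over $\cO$. Hence it is one-dimensional in each degree, and it is simple over each $\cD^{(q)}$.

Let $\pi^q_n\in\cD^{(q)}$ be the projection of $\cO$ onto $t^n\cO^{(q)}$ along the other monomials. These are primitive idempotents of degree zero that refine one another as $q$ grows. So there are a homogeneous $w\ne0$ in $\omega$ and $\lambda_0\in\Zp$ with $w\pi^q_{\lambda_0}=w$ for all~$q$. The map $\pi^q_{\lambda_0}\cD^{(q)}\to\omega$ given by $w$ is then an isomorphism. Therefore $\omega$ is flat over $\cD$, and
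\[
\omega\otimes_{\cD}M=\colim_q\pi^q_{\lambda_0}M=M_{\lambda_0}
\]
up to the shift by $|w|$.

The subspace $\omega\pi^q_{\lambda_0}$ is stable under $A'$ and lies in degrees congruent to $|w|$ modulo~$qd$. Letting $q$ grow, we see that the elements of $A'$ of positive degree kill $w$. Hence they kill $\omega$, and the result follows.
\end{proof}

\begin{Thm}\label{Thm:rank-one}
The functor $(F_\lambda)_\lambda\mapsto\bigoplus_\lambda F_\lambda\otimes S^{\lambda\bar L}$ is an equivalence
\[
\bigoplus_{\lambda\in\Zp/\Z}\Perf(\bS)\ \simeq\ \st(C).
\]
\end{Thm}

\begin{proof}
For $X\in\cK(C)$ we have $X^{tC}\simeq\Sigma\lim_k(X\otimes S^{-kL})_{hC}$ by \cite[\S16]{GM95}. The colimit of the cohomologies of this tower is $M(X^\vee)$. So there is a strongly convergent Adams spectral sequence for $\Sigma^{-1}X^{tC}$ whose $E_2$-page is dual to $\Tor^A(\Fp,M(X^\vee))$; see \cite[\S2]{LNR12}. Lemma~\ref{Lem:Tor} gives two cases.
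\begin{itemize}
\item If $M(X^\vee)_{\lambda_0}=0$, then $X^{tC}=0$.
\item Otherwise the $E_2$-page has a lowest stem, and it has a nonzero class of filtration zero in that stem. This class survives. It gives a map $\Sigma^j\one\to X$ in $\st(C)$ that is nonzero on $M$.
\end{itemize}

By the theorems of Lin and Gunawardena \cite{Lin80,Gun80}, the map $\bS\to\bS^{tC}$ is an equivalence. The first case therefore forces $\lambda_0\in\Z$. By Example~\ref{Exa:exponents}, it also gives $(S^{\lambda\bar L})^{tC}=0$ for $\lambda\notin\Z$. So our functor is fully faithful, and its image is a thick subcategory.

We show that the image contains $X$ by induction on the rank of $M(X)$. If $M(X)=0$, then $(X^\vee\otimes X)^{tC}=0$, and $X=0$ in $\st(C)$. Otherwise, by \eqref{eq:eigen}, the second case applies to $X\otimes S^{-\lambda\bar L}$ for some $\lambda$. We get a map $\Sigma^jS^{\lambda\bar L}\to X$ that is nonzero on $M$. It is injective on $M$, because $M(S^{\lambda\bar L})$ is a simple $\cD$-module. Hence $M$ of its cone has smaller rank.
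\end{proof}

\begin{Cor}\label{Cor:Psi}
Let $P$ be a $p$-group with a central subgroup $C$ of order~$p$. There is an exact functor $\Psi\colon\cK(P)\to\cK(P/C)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\Psi(\infl X)\simeq X$ for all $X\in\cK(P/C)$.
\item $\rk(\Psi X)\le\rk(X)$.
\item If $X$ is induced from a proper subgroup, then $\Psi X$ is zero or is induced from a proper subgroup.
\end{enumerate}
If $P$ is cyclic, then every object of $\st(P)$ is a finite sum of objects of the form $\infl(X')\otimes J$, with $X'\in\cK(P/C)$ and $J\in\cK(P)$ invertible.
\end{Cor}

\begin{proof}
Let $W$ be induced from a faithful complex character of $C$. Its restriction to $C$ is $nL$ for a power $n$ of $p$. Multiplication by $n$ is bijective on $\Zp/\Z$. Put
\[
T_\lambda X=(X\otimes S^{-\lambda\bar W})^{tC}\qquad\text{and}\qquad\Psi X=\bigoplus_{\lambda\in\Zp/\Z}T_\lambda X,
\]
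where the class of zero is represented by $0$. By Theorem~\ref{Thm:rank-one}, the spectra $T_\lambda X$ are finite, almost all of them vanish, and $X\simeq\bigoplus_\lambda T_\lambda X\otimes S^{n\lambda\bar L}$ in $\st(C)$. This gives~(a). It also shows that $\rk(\Psi X)$ is the rank of $M(X|_C)$, which gives~(b). If $X$ is induced from $Q$, then $T_\lambda X$ vanishes when $C\not\le Q$, and it is induced from $Q/C$ otherwise. This gives~(c).

If $P$ is cyclic, then $Z^{tP}\simeq(Z^{tC})^{hP/C}$ for all bounded below $Z$, by \cite[Lemma~II.4.1]{NS18}. So the identity of $T_\lambda X$ defines a map $\infl(T_\lambda X)\otimes S^{\lambda\bar W}\to X$ in $\st(P)$. The sum of these maps is an isomorphism in $\st(C)$. The same formula shows that $\st(P)\to\st(C)$ is conservative.
\end{proof}

\section{Dualizable objects in rank two}\label{sec:rank-two}

From now on $E=C_p\times C_p$, and we write $\cC=\cC(E)$. The curve $\Omega$ is the locus $e\ne0$ in $\PP^1=\Proj\Fp[t_1,t_2]$. Its coordinate ring is the degree zero part of $\cO$, modulo nilpotents.

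\begin{Not}\label{Not:cusps}
For each cusp $c$, choose linear forms $\ell=\ell_c$ vanishing at $c$ and $\ell'=\ell'_c$ not vanishing at~$c$. Let $L$ and $L'$ be the corresponding representations, and let $C$ and $C'$ be their kernels. Then $E=C\times C'$, and $s=\ell/\ell'$ is a local parameter at~$c$. Define
\[
\cL_{c,B}=\Fun(BC',\st_B(C))\qquad\text{and}\qquad\cC_{c,B}=\cL_{c,B}/C'_+ .
\]
There are evident functors $\st_B(E)\to\cL_{c,B}$ and $\cC_B(E)\to\cC_{c,B}$. As before, we omit $B$ when $B=\bS$. Finally, put
\[
\hat\cC=\lim_m\cC_{B_m}(E)\qquad\text{and}\qquad\hat\cC_c=\lim_m\cC_{c,B_m}.
\]
\end{Not}

\begin{Rem}\label{Rem:cusp-category}
By Theorem~\ref{Thm:rank-one}, the category $\cL_c$ is a direct sum of copies of $\cK(C')$, indexed by $\Zp/\Z$. Applying that theorem again gives
\[
\cC_c\simeq\bigoplus_{(\lambda,\mu)\in(\Zp/\Z)^2}\Perf(\bS)\otimes S^{\lambda\bar L'+\mu\bar L}.
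\]
In particular, every object of $\cC_c$ comes from $\cL_c$.

For $Z\in\cC_c$, put $M_c(Z)=\pi_{-*}((Z\otimes H)^{tC})^{tC'}$. This is an $\cO\rtimes A$-module, and it is also a module over
\[
\cO_c:=M_c(\one)=\Fp((s))[\ell'^{\pm1}]\otimes\Lambda .
\]
For $X\in\cC$ we have $M_c(X)=M(X)\otimes_{\cO}\cO_c$. Indeed, $\cO_c$ is flat over $\cO$, and $X\otimes H$ is built from shifts of~$H$.
\end{Rem}

\begin{Prop}\label{Prop:gluing}
There is an equivalence of symmetric monoidal categories
\[
\cC\ \simeq\ \hat\cC\times_{\prod_c\hat\cC_c}\prod_c\cC_c .
\]
Every object of $\cC$ is the image of an object of $\cK(E)$.
\end{Prop}

\begin{proof}
For $B=B_m$, apply Lemma~\ref{Lem:excision} to $\st_B(E)\to\prod_c\cL_{c,B}$ and to the sum $K$ of the $p+1$ objects $E/C_+$. The object $E/C_+$ attached to $c$ vanishes at the other cusps. For $Z\in\cK_B(E)$ we have
\[
(Z\otimes E/C_+)^{tE}\simeq Z^{tC}\simeq((Z\otimes E/C_+)^{tC})^{hC'},
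\]
which is the first hypothesis of the lemma. The ideal $\langle C'_+\rangle\subseteq\cL_{c,B}$ is generated by the objects $Z\otimes C'_+$ with $Z$ inflated from $C$, which is the second hypothesis.

Pass to the limit over $m$, and use Proposition~\ref{Prop:algebraization} for both $E$ and~$C$. We obtain
\begin{equation}\label{eq:gluing}
\st(E)\simeq\hat\cC\times_{\prod_c\hat\cC_c}\prod_c\cL_c .
\end{equation}
The categories $\cC$ and $\cC_c$ are obtained from $\st(E)$ and $\cL_c$ by inverting $a\colon\one\to S^V$. This map is already invertible in $\hat\cC$ and $\hat\cC_c$. Filtered colimits commute with pullbacks, so the functor in the statement is fully faithful. Every object of $\cC_c$ lifts to $\cL_c$. So by \eqref{eq:gluing}, every object of the fiber product comes from $\st(E)$, and hence from $\cK(E)$ by Proposition~\ref{Prop:algebraization}.
\end{proof}

\begin{Def}\label{Def:regular}
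A graded stratified bundle $M$ is \emph{regular singular} if, for every cusp $c$, the $\cO_c$-module $M\otimes_{\cO}\cO_c$ has a homogeneous basis whose elements have exponents with respect to the coordinates $(\ell',\ell)$.
\end{Def}

For bundles pulled back from $\Omega$, this is the usual condition in its diagonalized form; see \cite[\S3]{Gie75}.

\begin{Prop}\label{Prop:regular}
For every $X\in\cC$, the bundle $M(X)$ is regular singular. If $M(X)=0$, then $X=0$.
\end{Prop}

\begin{proof}
By Remark~\ref{Rem:cusp-category}, $M_c(X)$ is a direct sum of $\cO\rtimes A$-modules of the form
\begin{equation}\label{eq:local-pieces}
M_c(S^{\lambda\bar L'+\mu\bar L})\otimes H_*(F_{\lambda,\mu}),\qquad F_{\lambda,\mu}\in\Perf(\bS).
\end{equation}
By Theorem~\ref{Thm:split}(b) and Example~\ref{Exa:exponents}, the module \eqref{eq:local-pieces} has a basis of elements of exponent $(-\lambda,-\mu)$.

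If $M(X)=0$, then all the $F_{\lambda,\mu}$ vanish, so $X=0$ in each $\cC_c$. Also $X\otimes H=0$ in $\cC_H(E)$. By induction along \eqref{eq:small}, $X$ vanishes in each $\cC_{B_m}(E)$. Now apply Proposition~\ref{Prop:gluing}.
\end{proof}

We turn to the converse. Over a fixed $B_m$, a high Frobenius pullback of any vector bundle on $\PP^1$ is easy to realize. We modify such a pullback at the cusps so that its size does not depend on~$m$.

\begin{Thm}\label{Thm:realization}
Let $M$ be a regular singular graded stratified bundle, with $A$ acting through $\cD$. There is an action of $E$ on a finite sum $X=\bS^{\oplus n}$ such that $M(X)\cong M$ as $\cO\rtimes A$-modules.
\end{Thm}

\begin{proof}
For $Z\in\cK_B(E)$, let $\cH(Z)$ be the sheaf on $\PP^1$ associated with the finitely generated graded $H^*(E)$-module $\pi_{-*}(Z\otimes_BH)^{hE}$. It is a graded sheaf with coherent components $\cH^j(Z)$. It only depends on the image of $Z$ in $\st_B(E)$.

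\smallskip
\emph{Step 1: Lattices.}
At each cusp, choose a basis $g_{c,j}$ as in Definition~\ref{Def:regular}, with exponents $(\alpha_{c,j},\beta_{c,j})$. Let $\bar M$ be the graded sheaf on $\PP^1$ that extends $M$ and whose completed stalk at $c$ is free on the $g_{c,j}$. This sheaf is fixed for the rest of the proof.

Fix $m$. By Lemma~\ref{Lem:tower}(b), we can choose $q>m$ such that every $(\ell_c')^q$ lifts to $\pi_*B_m^{hE}$. Put
\[
w_{c,j}=(\ell'_c)^{-k_{c,j}}\,\ell_c^{-\nu_{c,j}}\,g_{c,j},
\]
where $k_{c,j}\equiv\alpha_{c,j}$ and $\nu_{c,j}\equiv\beta_{c,j}$ modulo $q$, and $0\le\nu_{c,j}<q$. The $w_{c,j}$ form a basis of the completion of $M^{(q)}$ at~$c$. They therefore define an extension of $M^{(q)}$ to a graded vector bundle on $\Proj\Fp[t_1^q,t_2^q]$.

Vector bundles on a projective line split into line bundles. So $M^{(q)}$ has a homogeneous basis $v_i$ that spans, at each cusp, the same lattice as the $w_{c,j}$. Write $v_i=\sum_j\gamma_{c,i,j}w_{c,j}$. The coefficients are homogeneous elements of $\Fp[[s^q]][(\ell_c')^{\pm q}]$. Modulo $\ell_c^{\nu_{c,j}}$, each of them is a scalar times a power of $(\ell'_c)^q$. Increasing the $k_{c,j}$ by multiples of $q$, we may assume that these powers are nonnegative. We obtain a map of graded modules
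\begin{equation}\label{eq:presentation}
\bigoplus_iH^*(E)\cdot v_i\longrightarrow\bigoplus_{c,j}\big(H^*(E)/\ell_c^{\nu_{c,j}}\big)\cdot w_{c,j}.
\end{equation}
On associated sheaves it is surjective, with kernel $\bar M$.

\smallskip
\emph{Step 2: Approximate solutions.}
The cofiber $K_{c,j}$ of the Euler map $S^{-\nu_{c,j}L_{\ell_c}}\to\one$ has cohomology $H^*(E)/\ell_c^{\nu_{c,j}}$. By our choice of $q$, the map \eqref{eq:presentation} is induced by a map
\[
\bigoplus_i\Sigma^{-|v_i|}B_m\longrightarrow\bigoplus_{c,j}\Sigma^{-|w_{c,j}|}B_m\otimes K_{c,j}
\]
in $\cK_{B_m}(E)$. Let $X_m$ be a reduced object stably isomorphic to its fiber (Lemma~\ref{Lem:reduced}). Step~1 provides an isomorphism $\varphi_m\colon\cH(X_m)\to\bar M$.

Let $\theta$ be a Steenrod operation of degree less than $q$, equipped with a $B_m$-linear structure. Then $\theta$ acts on the sections of $\cH(X_m)$ over $\Omega$, and we claim that $\varphi_m$ commutes with it. The objects $K_{c,j}$ vanish in $\cC_{B_m}(E)$, so $X_m$ is isomorphic there to $\bigoplus_i\Sigma^{-|v_i|}B_m$. Thus $\theta$ acts by
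\[
\textstyle\sum_i f_iv_i\longmapsto\sum_i\theta(f_i)v_i .
\]
On the other hand, $\theta$ acts $\cO^{(q)}$-linearly on $\cO$, so its image in $\cD$ lies in $\cD^{(q)}$. Since $v_i\in M^{(q)}$, it acts on $M$ by the same formula.

\smallskip
\emph{Step 3: A uniform bound.}
Let $N=\pi_0(X_m\otimes_{B_m}H)$. This $\Fp E$-module has no free summand, so its socle $N^E$ equals the Tate cohomology group $\hat H^0(E;N)$. Hence $\dim N\le p^2\dim\hat H^0(E;N)$.

The group $E$ acts freely on $S(L_1)\times S(L_2)$. So Tate cohomology sits in a Mayer--Vietoris sequence with the localizations of $H^*(E;N)$ at $t_1$, $t_2$ and $t_1t_2$. This gives
\[
\dim\hat H^0(E;N)\le\dim H^0(\PP^1,\bar M^0)+\dim H^1(\PP^1,\bar M^{-1}).
\]
Therefore the rank of $X_m$ over $B_m$ is at most a number $n_0$ independent of~$m$.

\smallskip
\emph{Step 4: Passage to the limit.}
Let $\mathcal S_k$ be the set of isomorphism classes of pairs $(X,\varphi)$, where $X$ is an action of $E$ on $B_k^{\oplus n}$ with $n\le n_0$, and $\varphi\colon\cH(X)\to\bar M$ is an isomorphism. The sets $[BE,BGL_n(B_k)]$ are finite, and so is the automorphism group of~$\bar M$. Hence $\mathcal S_k$ is finite.

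The $\mathcal S_k$ form a tower under base change. By K\"onig's lemma, there is a compatible sequence $(X'_k,\varphi'_k)$ in which each term is the base change of $(X_m,\varphi_m)$ for infinitely many~$m$. Its limit is an action $X$ of $E$ on $\bS^{\oplus n}$, together with an isomorphism $\varphi\colon\cH(X)\to\bar M$.

Let $\theta$ be any Steenrod operation. By Lemma~\ref{Lem:tower}(a), it is $B_k$-linear for some $k$. Its action on $M(X)$ then depends only on $X\otimes B_k=X'_k$. Choose $m\ge\max(k,|\theta|)$ such that $(X_m,\varphi_m)$ reduces to $(X'_k,\varphi'_k)$. By Step~2, $\varphi$ commutes with $\theta$ over $\Omega$. So $\varphi$ restricts to an isomorphism of $\cO\rtimes A$-modules $M(X)\cong M$.
\end{proof}

\section{Main results}\label{sec:main}

We keep the notation of Section~\ref{sec:rank-two}.

\begin{Rec}\label{Rec:tt-rings}
By a theorem of Ramzi \cite{Ram23}, passing to the homotopy category gives an equivalence between separable commutative algebras in a stable symmetric monoidal $\infty$-category and tt-rings in its homotopy category. We use this freely.

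A map of tt-rings $R\to R'$ is the same as an idempotent $\epsilon$ of $R\otimes R'$ such that $R'\to\epsilon(R\otimes R')$ is an isomorphism. Hence a conservative tensor functor that is bijective on idempotents is fully faithful on tt-rings.

For a commutative algebra $R$, we write $\Idem(R)$ for the set of idempotents of $\pi_0\hom(\one,R)$. This is the space of commutative ring maps $\bS\times\bS\to\hom(\one,R)$. So it takes limits of the ring spectra $\hom(\one,R)$ to limits of sets.
\end{Rec}

\begin{Not}
An object $Z$ of $\hat\cC$ or $\hat\cC_c$ has a component $Z_0$ over $B_0=H$. We only consider those $Z$ for which $Z_0$ is a retract of a finite sum of shifts of the unit. This class is closed under tensor products and retracts, and it contains the images of $\cC$ and $\cC_c$. We call $\pi_{-*}\hom(\one,Z_0)$ the \emph{reduction} of $Z$. On the images of $\cC$ and $\cC_c$, it agrees with $M$ and $M_c$, which we also call reductions.
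\end{Not}

\begin{Lem}\label{Lem:idempotents}
In each of the categories $\hat\cC$, $\hat\cC_c$, $\cC_c$ and $\cC$, reduction is a conservative tensor functor, and it is bijective on the idempotents of every commutative algebra.
\end{Lem}

\begin{proof}
Consider $\hat\cC$ and $\hat\cC_c$ first. For a step \eqref{eq:small}, the map on $\hom(\one,R)$ is a square-zero extension of ring spectra, so it is bijective on idempotents. In the same way, an object that vanishes over $H$ vanishes over each $B_m$. Now pass to the limit over~$m$.

For $\cC_c$, conservativity follows from \eqref{eq:local-pieces}. Let $R$ be a commutative algebra in $\cC_c$. The ring spectrum $F=\hom(\one,R)$ is the finite spectrum $F_{0,0}$. We have $F=\lim_mF\otimes B_m$, so the previous argument identifies $\Idem(R)$ with the idempotents of $H_0(F)$.

Let $\epsilon$ be an idempotent of $M_c(R)$. It is a $q$-th power for every $q$, so it is killed by all Steenrod operations of positive degree. By Theorem~\ref{Thm:split}(a), it has exponent zero. The summand \eqref{eq:local-pieces} contains no nonzero element of exponent zero unless $\lambda$ and $\mu$ are integers. Hence $\epsilon$ lies in the subring $\cO_c\otimes H_*(F)$. Modulo nilpotents, $H_*(F)$ is a product of finite fields, and these remain fields after tensoring with $\Fp((s))$. So $\epsilon$ comes from $H_0(F)$, as required.

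For $\cC$, conservativity is Proposition~\ref{Prop:regular}. By Proposition~\ref{Prop:gluing}, $\Idem(R)$ is the fiber product of the sets of idempotents in $\hat\cC$ and $\prod_c\cC_c$ over that in $\prod_c\hat\cC_c$. We have just seen that the second leg is a bijection. So $\Idem(R)$ can be computed in~$\hat\cC$.
\end{proof}

\begin{Thm}\label{Thm:galois}
The functor $R\mapsto\Spec(M^0(R)_{\mathrm{red}})$ is an anti-equivalence from the category of tt-rings in $\cC(C_p\times C_p)$ to the category of finite \'etale covers of $\Omega$ that are tamely ramified at the cusps.
\end{Thm}

\begin{proof}
\emph{The functor is defined and fully faithful.}
Let $R$ be a tt-ring. Then $M(R)$ is a separable graded-commutative $\cO$-algebra, finitely generated and projective as a module.

Suppose $p$ is odd. Work modulo the classes $u_i$, and let $J$ be the ideal generated by the elements of odd degree. Taking the odd part defines a derivation into $J/J^2$, which vanishes by separability. As $J$ is nilpotent, $J=0$.

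For every $p$, the ring $\cO^{(1)}$ has a unit in degree $d$. It follows that $M(R)=\cO\otimes_{\cO(\Omega)}\cO(Y)$ for a finite \'etale cover $Y\to\Omega$, and that algebra maps correspond to maps of covers. By Lemma~\ref{Lem:idempotents} and Recollection~\ref{Rec:tt-rings}, the functor $R\mapsto Y$ is fully faithful.

\smallskip
\emph{The cover is tame.}
Let $K$ be the \'etale $\Fp((s))$-algebra obtained from $Y$ at a cusp. An \'etale algebra has only one stratification compatible with its product, namely the one for which $K^{(q)}$ is the subring $K^q$ of $q$-th powers. So Proposition~\ref{Prop:regular} shows that $K$ is spanned by nonzero elements $g$ that have an exponent $\mu\in\Zp$, meaning that $g\in s^{\mu\bmod q}K^q$ for all~$q$.

The power $g^n$ is nonzero and has exponent $n\mu$. Only finitely many exponents occur modulo $\Z$, since $K$ is finite-dimensional. So $n\mu\in\Z$ for some $n\ge1$, which we can take prime to $p$ because $\Zp/\Z$ has no $p$-torsion. Then $g^ns^{-n\mu}$ lies in $\bigcap_qK^q$, a product of finite fields. Thus $K$ is generated by constants and by $n$-th roots of constant multiples of powers of $s$, for various $n$ prime to~$p$. It is therefore tame.

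\smallskip
\emph{Every tame cover occurs.}
Let $Y\to\Omega$ be finite \'etale and tame. We construct an algebra in each term of Proposition~\ref{Prop:gluing}.

Let $\Lambda_m$ be the endomorphism ring spectrum of the unit of $\cC_{B_m}(E)$. By Lemma~\ref{Lem:tower}(b), the map $\Omega\to\Spec\pi_0\Lambda_m$ is a universal homeomorphism. So $Y$ extends uniquely to a finite \'etale $\pi_0\Lambda_m$-algebra \cite[Tag~0BQN]{Stacks}, and then to an \'etale $\Lambda_m$-algebra \cite[Theorem~7.5.0.6]{Lur17}. These algebras are perfect modules, and they are compatible as $m$ varies. They define a commutative algebra $\hat R$ in $\hat\cC$ whose reduction is $\cO\otimes_{\cO(\Omega)}\cO(Y)$. It is separable by Lemma~\ref{Lem:idempotents}, since the diagonal idempotent lifts.

At a cusp $c$, the cover $Y$ is a finite product of fields $k((s))[\sqrt[n]{\gamma s}]$, where $k$ is a finite field, $\gamma\in k^\times$, and $n$ is prime to~$p$. For such a factor, consider the invertible object
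\[
J=S^{\frac1n(\bar L'-\bar L)}\in\cC_c .
\]
The Euler classes of $L$ and $L'$ give an isomorphism $J^{\otimes n}\simeq\one$. It takes the $n$-th power of the Thom class to a nonzero scalar multiple of~$s$.

The symmetry of $J\otimes J$ is a sign in $\pi_0\hom(\one,\one)=\Zp$. This sign is $1$ modulo $p$, as the Thom class has degree zero, and its $n$-th power is $1$. So it equals~$1$. Let $\bS_k$ be the \'etale $\bS$-algebra with $\pi_0\bS_k=W(k)$. Any isomorphism $\bS_k\otimes J^{\otimes n}\simeq\bS_k$ of $\bS_k$-modules then makes
\[
\bS_k\otimes\bigoplus_{0\le i<n}J^{\otimes i}
\]
a commutative algebra in the homotopy category. It is separable because $n$ is invertible. After rescaling the isomorphism by a unit of $W(k)$, its reduction is the given factor. Taking products, we get a tt-ring $R_c\in\cC_c$ whose reduction is the restriction of $Y$ to the cusp.

The images of $\hat R$ and $R_c$ in $\hat\cC_c$ have isomorphic reductions. By Lemma~\ref{Lem:idempotents} and Recollection~\ref{Rec:tt-rings}, this isomorphism lifts to one of commutative algebras. Proposition~\ref{Prop:gluing} now yields a commutative algebra $R\in\cC$ with $M(R)=\cO\otimes_{\cO(\Omega)}\cO(Y)$. It is separable, again by Lemma~\ref{Lem:idempotents}.
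\end{proof}

\begin{Cor}\label{Cor:unbounded}
As $X$ ranges over $\cK(C_p\times C_p)$, the composition factors of the $\cD$-modules $M(X)$ have unbounded rank.
\end{Cor}

\begin{proof}
Let $l\ne p$ be a prime, and let $\Gamma$ be the Heisenberg group of order $l^3$. It has two generators and an irreducible representation $W$ of dimension $l$ over $\overline{\mathbb F}_p$. Since $\Omega$ has at least three cusps, there is a connected tame $\Gamma$-cover $\bar Y$ of $\Omega_{\overline{\mathbb F}_p}$; see \cite[XIII, Corollaire~2.12]{SGA1}. It is defined over a finite field, so it is a component of the base change of a tame cover $Y\to\Omega$.

The stratified bundle associated with $W$ is a summand of $\cO(\bar Y)$. It is simple, because its subobjects pull back to $\Gamma$-stable subobjects of the trivial bundle $\cO_{\bar Y}\otimes W$, and these come from subrepresentations of~$W$. So $\cO(Y)$ has a composition factor of rank at least~$l$. Now apply Theorem~\ref{Thm:galois} and the last sentence of Proposition~\ref{Prop:gluing}.
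\end{proof}

\begin{Thm}\label{Thm:dichotomy}
For a finite group $G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The Sylow $p$-subgroups of $G$ are cyclic.
\item The objects induced from invertible objects of $\cK(Q)$, for $Q\le G$, generate $\cK(G)$ as a thick subcategory.
\item For some $n$, the objects induced from objects of rank at most $n$ generate $\cK(G)$ as a thick subcategory.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$.

(i)$\Rightarrow$(ii): Every object is a retract of one induced from $P$, so we may assume that $G=P$. We argue by induction on $|P|$, the trivial group being clear. The thick subcategory in question contains $P_+$, so we may work in $\st(P)$. By Corollary~\ref{Cor:Psi}, it suffices to treat the objects $\infl(X')\otimes J$ with $J$ invertible. Inflation and tensoring with $J$ both preserve the class of objects induced from invertible ones. So the induction hypothesis for $X'$ applies.

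(ii)$\Rightarrow$(iii): Take $n=1$.

(iii)$\Rightarrow$(i): Every object of $\cK(P)$ is a retract of the restriction of its induction to $G$. By the Mackey formula, $P$ therefore satisfies (iii) with the same~$n$.

Suppose that $P$ is not cyclic. Then there is a surjection $P\to E=C_p\times C_p$, and it is a composite of quotients by central subgroups of order~$p$. Compose the corresponding functors of Corollary~\ref{Cor:Psi} to get an exact functor $\Psi\colon\cK(P)\to\cK(E)$. It is essentially surjective and does not increase rank. It sends objects induced from proper subgroups to zero in $\cC(E)$.

Hence $\cC(E)$ is generated, as a thick subcategory, by objects $X$ for which $M(X)$ has rank at most~$n$. The objects all of whose composition factors under $M$ have rank at most $n$ form a thick subcategory. This contradicts Corollary~\ref{Cor:unbounded}.
\end{proof}

\begin{Rem}
The two candidate completions of \cite[Remark~5.4]{BS24} differ for $\SH(G)$ whenever $p$ divides $|G|$. Let $C\le G$ have order $p$ and let $\lambda\in\Zp\smallsetminus\Z$. In $\st(C)$, the image of $\SH(G)^c$ lies in the thick subcategory generated by the unit. By Theorem~\ref{Thm:rank-one}, the object induced from $S^{\lambda\bar L}$ does not. Theorem~\ref{Thm:dichotomy} says that adding all induced spheres closes the gap exactly when the Sylow $p$-subgroups are cyclic.
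\end{Rem}

\begin{Rem}\label{Rem:final}
For $E$ of rank $r$, the curve $\Omega$ is replaced by Drinfeld's space, the complement of the rational hyperplanes in $\PP^{r-1}_{\Fp}$. We expect that the tt-rings in $\cC(E)$ are again its tame covers, but we have not proved this for $r\ge3$. Sections~\ref{sec:completion} and~\ref{sec:steenrod} apply in every rank. What is missing is a way to extend objects, with bounds independent of $m$, across boundary strata of positive dimension. We also used that vector bundles on $\PP^1$ split. On a base of higher dimension a bundle need not lift modulo $p^2$, so the statement of Theorem~\ref{Thm:realization} may have to be modified there.
\end{Rem}

\end{document}
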